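# A direct proof that free abelian topological groups and free locally convex spaces are unitarily representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uspenskij proved that, for every Tikhonov space $X$, the free abelian topological group $A(X)$ and the free locally convex space $L(X)$ embed in the unitary group of a Hilbert space. We give a short, self-contained proof that treats both at once. One rule, "round a point to the first point within distance $t$ in a fixed well-ordering", replaces both the Bartle–Graves selection theorem and the Tkachenko–Uspenskij embedding theorem. The same argument shows that $A(X)$ is a topological subgroup of a power of a Hilbert space.

## 1. Introduction

A topological group is *unitarily representable* if it is isomorphic to a topological subgroup of the unitary group of a Hilbert space, with the strong operator topology. We reprove the following theorem in full.

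**Theorem** (Uspenskij [12]). *For every Tikhonov space $X$, the free abelian topological group $A(X)$ and the free locally convex space $L(X)$, real or complex, are unitarily representable.*

### Previous proofs

Galindo [5] proved the compact case using the theory of $\mathcal L_\infty$-spaces. The only proof I know for general $X$ is that of [12]. It is a short deduction from three results.

1. $A(X)$ is a topological subgroup of $L(X)$. This is the Tkachenko–Uspenskij theorem [10, 11], whose proof uses Graev's pseudometrics and the integrality of optimal transportation plans.
2. Every Banach space is a quotient of some $\ell^1(\Gamma)$, and the quotient map has a continuous right inverse. The latter is the Bartle–Graves theorem. In [12] it is derived from Michael's selection theorem, the open mapping theorem and the paracompactness of metric spaces.
3. $L^1$-spaces are unitarily representable. This goes back to Schoenberg [9]. In [12] it is derived from Bochner's theorem and the GNS construction.

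### What is new

We replace (1) and (2) together by one elementary statement, Lemma 1, whose proof consists of an inclusion of balls and a telescoping sum. We use no selection theorem, paracompactness, partition of unity, Graev metric or transportation problem. For (3) we include a classical argument of a few lines.

The complete proof is Section 2. Section 3 is not needed for the Theorem. It recovers from Lemma 1 both the Tkachenko–Uspenskij theorem and the embedding of $L(X)$ in a power of $\ell^1(\Gamma)$ proved in [12]. It also shows that $A(X)$ is a topological subgroup of a power of a Hilbert space, which I have not seen stated elsewhere.

### Sources of the ideas

Sending a point to the first centre within a random radius is the partitioning method of Calinescu, Karloff and Rabani [2]. Fakcharoenphol, Rao and Talwar [4] applied it at all dyadic scales to approximate finite metrics by trees. Charikar [3] used such trees to map transportation metrics into $\ell^1$; see also [7]. Choosing first elements in a well-ordering is familiar from proofs of paracompactness such as [8].

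The observation made here is that the Theorem needs only continuity, with no distortion bound. For this, any fixed well-ordering works, on a space of any size.

## 2. The proof

Let $G$ be $A(X)$ or $L(X)$. *Scalars* are integers in the first case, and real or complex numbers in the second; *linear* refers to these scalars. By definition, $G$ is Hausdorff, $X$ is a subspace and a basis of $G$, and every continuous map from $X$ to a complex Banach space extends to a continuous linear map on $G$.

A *seminorm* is a function $p:G\to[0,\infty)$ such that $p(u+v)\le p(u)+p(v)$ and $p(\lambda v)\le|\lambda|\,p(v)$ for all scalars $\lambda$. Every neighbourhood of $0$ contains $\{p<1\}$ for some continuous seminorm $p$. For $L(X)$ this is local convexity. For $A(X)$ it is the standard Birkhoff–Kakutani lemma, which holds in every topological group [1, §3.3].

Let
$$\Omega=(G\setminus\{0\})\times(0,\infty)$$
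be a disjoint union of half-lines, each with Lebesgue measure. The complex space $L^1(\Omega)$ has norm $\|F\|_1=\sum_a\int_0^\infty|F(a,t)|\,dt$. Each integrable function lives on countably many half-lines, so the Fubini–Tonelli theorem applies as usual.

**Lemma 1.** *For every seminorm $p$ on $G$ there are $\{0,1\}$-valued functions $f_x\in L^1(\Omega)$, $x\in G$, such that:*

(a) *if $p(y_k-x)\to0$, then $\|f_{y_k}-f_x\|_1\to0$;*

(b) *for every finite linear combination,*
$$p\Big(\sum_i\lambda_ix_i\Big)\le 6\,\Big\|\sum_i\lambda_if_{x_i}\Big\|_1 .$$

*Proof.* Well-order $G$ with $0$ first. For $t>0$, let $c_t(x)$ be the first element of the ball $B(x,t)=\{a\in G: p(x-a)<t\}$. Put
$$
d_t(x)=c_t(x)-c_{2t}(x),\qquad
f_x(a,t)=\begin{cases}1&\text{if } d_t(x)=a,\\ 0&\text{otherwise.}\end{cases}
$$
Then $p(d_t(x))<3t$ for all $t$, and $c_t(x)=d_t(x)=0$ for $t>p(x)$.

As $t$ grows, $c_t(x)$ can only move earlier in the ordering, so the level sets of $t\mapsto c_t(x)$ are intervals. None is a single point: if $c_t(x)=a$, then $c_s(x)=a$ whenever $p(x-a)<s\le t$. Hence there are only countably many of these intervals. It follows that $f_x$ is measurable and $\|f_x\|_1\le p(x)$.

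(a) For all but countably many $t$ there is $\delta\in(0,t)$ with $c_{t-\delta}(x)=c_{t+\delta}(x)$. If $p(y-x)<\delta$, then
$$B(x,t-\delta)\subset B(y,t)\subset B(x,t+\delta).$$
The smallest and largest of these balls both have first element $c_t(x)$, so $c_t(y)=c_t(x)$. Applying this at $t$ and $2t$, we see that for almost every $t$ the quantity
$$\sum_a|f_{y_k}(a,t)-f_x(a,t)|$$
vanishes for all large $k$. It is always at most $2$, and it vanishes for $t>p(x)+\sup_k p(y_k-x)$. Dominated convergence gives (a).

(b) For every $t>0$, the sum $\sum_{n\ge-m}d_{2^nt}(x)$ has finitely many nonzero terms and telescopes to $c_{2^{-m}t}(x)$, which is within $2^{-m}t$ of $x$. Thus, with convergence in the seminorm $p$,
$$x=\sum_{n\in\mathbb Z}d_{2^nt}(x)=\sum_{n\in\mathbb Z}\sum_a f_x(a,2^nt)\,a .$$
For $v=\sum\lambda_ix_i$ and $F=\sum\lambda_if_{x_i}$ this gives
$$v=\sum_{n\in\mathbb Z}\sum_a F(a,2^nt)\,a. \tag{1}$$
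Let $1\le t\le2$. If $F(a,2^nt)\ne0$, then $a=d_{2^nt}(x_i)$ for some $i$, so $p(a)<6\cdot2^n$. Therefore
$$p(v)\le\sum_{n,a}|F(a,2^nt)|\,p(a)\le 6\sum_{n,a}2^n|F(a,2^nt)|. \tag{2}$$
Integrating over $t\in[1,2]$, we obtain
$$p(v)\le6\sum_{n,a}\int_{2^n}^{2^{n+1}}|F(a,s)|\,ds=6\|F\|_1.\qquad\blacksquare$$

**Lemma 2** (classical; cf. [9]). *The additive group of $L^1_{\mathbb R}(\Omega)$, the space of real integrable functions, is unitarily representable.*

*Proof.* Let $K$ be the complex Hilbert space $L^2(\Omega\times\mathbb R)$. For $f\in L^1_{\mathbb R}(\Omega)$ define $b_f\in K$ and $\xi_f\in\bigoplus_{n\ge0}K^{\otimes n}$ by
$$
b_f(\omega,s)=\mathbf 1_{\{s<f(\omega)\}}-\mathbf 1_{\{s<0\}},\qquad
\xi_f=e^{-\|b_f\|^2/2}\bigoplus_{n\ge0}\frac{b_f^{\otimes n}}{\sqrt{n!}} .
$$
Summing the exponential series and then integrating in $s$ gives
$$\langle\xi_f,\xi_g\rangle=e^{-\|b_f-b_g\|^2/2}=e^{-\|f-g\|_1/2}.$$
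These inner products are invariant under translation. So $\pi(h)\xi_f=\xi_{f+h}$ defines a homomorphism $\pi$ into the unitary group of the closed span of the vectors $\xi_f$. For every $f$,
$$\|\pi(h)\xi_f-\xi_f\|^2=2-2e^{-\|h\|_1/2}.$$
Hence $\pi$ is injective, and a net $\pi(h_\alpha)$ tends strongly to the identity if and only if $\|h_\alpha\|_1\to0$. $\blacksquare$

**Proof of the Theorem.** Let $p$ be a continuous seminorm on $G$. By Lemma 1(a), the map $x\mapsto f_x$ is continuous. Its restriction to $X$ therefore extends to a continuous linear map $T_p:G\to L^1(\Omega)$. By Lemma 1(b),
$$p(v)\le6\|T_pv\|_1\qquad(v\in G). \tag{3}$$
The continuous seminorms determine the Hausdorff topology of $G$. So $v\mapsto(T_pv)_p$ embeds $G$ as a topological subgroup in a power of $L^1(\Omega)\cong L^1_{\mathbb R}(\Omega)^2$. This power is unitarily representable: let each factor $L^1_{\mathbb R}(\Omega)$ act, as in Lemma 2, on its own summand of a Hilbert sum. $\blacksquare$

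## 3. Further consequences

**Corollary 3.** *For every Tikhonov space $X$, the group $A(X)$ is isomorphic to a topological subgroup of a power of the additive group of a Hilbert space.*

*Proof.* Take $G=A(X)$. The functions $f_x$ are $\{0,1\}$-valued, so they lie in $L^2(\Omega)$ and $\|f_x-f_y\|_2^2=\|f_x-f_y\|_1$. By the universal property, $T_p$ is also continuous as a homomorphism into $L^2(\Omega)$. Each $T_pv$ is integer-valued, so (3) gives
$$p(v)\le6\|T_pv\|_1\le6\|T_pv\|_2^2 .$$
Thus $(T_p)_p$ embeds $A(X)$ in a power of $L^2(\Omega)$. $\blacksquare$

In contrast, Leiderman and Uspenskij [6] showed that $L(X)$ does not embed in any product of Hilbert spaces if $X$ contains an infinite compact set.

**Corollary 4** (Tkachenko–Uspenskij [10, 11]). *The natural homomorphism $j:A(X)\to L(X)$ is a topological embedding.*

*Proof.* It is continuous and injective. Let $p$ be a continuous seminorm on $A(X)$. The map $X\ni x\mapsto f_x$ also extends to a continuous linear map $S$ on $L(X)$, and $Sj=T_p$. By (3), $p(v)\le6\|Sjv\|_1$. Hence $j^{-1}$ is continuous on the image of $j$. $\blacksquare$

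**Corollary 5** (Uspenskij [12, Theorem 1.2]). *The space $L(X)$ is isomorphic to a subspace of a power of $\ell^1(\Gamma)$ for some $\Gamma$. One may take any infinite $\Gamma$ such that every discrete family of nonempty open subsets of $X$ has cardinality at most $|\Gamma|$.*

*Proof.* Take $G=L(X)$ and $\Gamma_0=(G\setminus\{0\})\times\mathbb Z$. Define a linear contraction $P:L^1(\Omega)\to\ell^1(\Gamma_0)$ by
$$(PF)(a,n)=\int_{2^n}^{2^{n+1}}F(a,s)\,ds .$$
Fix a continuous seminorm $p$ and $v\in G$, and put $F=T_pv$. By the Hahn–Banach theorem there is a linear functional $\varphi$ with $|\varphi|\le p$ and $\varphi(v)=p(v)$.

Apply $\varphi$ to (1) and integrate over $t\in[1,2]$. Termwise integration is justified by the second inequality in (2). Since $(PF)(a,n)\ne0$ implies $p(a)<6\cdot 2^n$, we get
$$p(v)=\sum_{n,a}2^{-n}\varphi(a)\,(PF)(a,n)\le6\|PT_pv\|_1 .$$
So $(PT_p)_p$ embeds $L(X)$ linearly in a power of $\ell^1(\Gamma_0)$.

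For the last assertion, let $g$ be the restriction of $PT_p$ to $X$. Given an $\varepsilon$-separated subset of $g(X)$, the preimages of the open $\varepsilon/4$-balls around its points form a discrete family in $X$. Taking a maximal $1/m$-separated subset for each $m$, we obtain a dense subset of $g(X)$ of cardinality at most $|\Gamma|$. Every vector in $\ell^1(\Gamma_0)$ has countable support. Hence $g(X)$ and its span $PT_p(L(X))$ are supported on at most $|\Gamma|$ coordinates. $\blacksquare$
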